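\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Def}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Hp{\mathcal{H}_\phi}
\newcommand\Hnh{\mathcal{H}_\phi^{nh}}
\newcommand\Arf{\operatorname{Arf}}
\newcommand\rot{\operatorname{rot}}
\newcommand\ord{\operatorname{ord}}

\title{Pinched multi-curves and cylinders in marked strata of Abelian differentials.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Abelian differentials that induce a given framing on a surface form a marked stratum in Teichm\"uller space. We determine which multi-curves are pinched on its boundary. The criterion adds four obstructions to the M\"oller--Ulirsch--Werner conditions on the dual graph, and they are read on the rotation numbers and Arf invariants of subsurfaces. For every non-hyperelliptic marked component in genus at least five, we also determine which multi-curves are families of cylinders, and which are the cylinder decomposition of a Jenkins--Strebel differential. Apart from the obvious conditions there is a single obstruction, in the even component of $\Hc(2,\dots,2)$. The proofs rely on a change of coordinates principle for multi-curves of winding number zero.
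\end{abstract}

\tableofcontents

\section{Introduction:}

Every multi-curve on a surface can be pinched in Teichm\"uller space, and this is why the curve complex describes the boundary of that space. In a stratum of Abelian differentials only some multi-curves can be pinched. At the level of the moduli space the situation is well understood. Bainbridge, Chen, Gendron, Grushevsky and M\"oller described the closure of a stratum by twisted differentials \cite{BCGGM1,BCGGM2}. Gendron and Tahar found the possible residues of a meromorphic differential \cite{GT}, and M\"oller, Ulirsch and Werner determined the dual graphs that occur \cite{MUW}.

Less is known in Teichm\"uller space, where a stratum has infinitely many components. Calderon and Salter proved that, in genus at least five, the non-hyperelliptic ones are indexed by framings. They also characterized the single curves that are cores of cylinders \cite{CS}. Calderon and Russell introduced the curve graph of a marked stratum, whose vertices are the multi-curves that can be pinched, and proved that it is hierarchically hyperbolic \cite{CR}. They give necessary conditions on its vertices in terms of winding numbers and work with a quasi-isometric model. In this paper we find the exact conditions, and we solve the corresponding problem for cylinder decompositions.

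\paragraph{Framings and marked strata:}
Let $S$ be a closed oriented surface of genus $g\ge2$ with marked points $Z=\{z_1,\dots,z_n\}$, and let $\mu=(m_1,\dots,m_n)$ be positive integers with sum $2g-2$. A \emph{framing} of a punctured surface is a homotopy class of non-vanishing vector fields. A framing $\phi$ gives a winding number $\phi(c)$ to each oriented simple curve $c$. The \emph{order} of an end of the surface is $\phi(c)-1$, where $c$ turns counterclockwise around that end. A differential induces a framing by its horizontal vector field, and the orders of this framing are the orders of the differential.

We fix a framing $\phi$ of $S\setminus Z$ with orders $\mu$. The \emph{marked stratum} $\Hp$ is the set of points of the Teichm\"uller space of $(S,Z)$ that carry a differential with divisor $\sum m_iz_i$ and framing $\phi$. If $g\ge5$ it has exactly one non-hyperelliptic connected component $\Hnh$ \cite{CS}, and $\Hp=\Hnh$ unless $\mu$ is $(2g-2)$ or $(g-1,g-1)$.

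A \emph{multi-curve} $\gamma$ is a non-empty family of disjoint simple curves in $S\setminus Z$ that are essential, non-peripheral and pairwise non-isotopic. It is \emph{pinchable} if the closure of $\Hp$ in the augmented Teichm\"uller space contains a point at which exactly the curves of $\gamma$ are pinched.

\paragraph{Levels, plateaux and the pinching theorem:}
The components $Y_v$ of $S\setminus(Z\cup\gamma)$ are the \emph{pieces}. They are the vertices of the dual graph $\Gamma$, whose edges are the curves. The ends of a piece with positive order are its zeros, and those with negative order are its poles. The two sides of a curve have orders with sum $-2$. The curve is \emph{horizontal} if both orders are $-1$, that is, if its winding number is zero. Otherwise it is \emph{vertical}.

A \emph{level function} $\ell$ assigns an integer to each vertex. It takes the same value on the two sides of a horizontal curve, and a strictly smaller value on the side of a vertical curve that is a pole. We denote by $\Gamma_{\ge j}$ the subgraph induced by the vertices of level at least $j$. Following \cite{MUW}, a piece is \emph{inconvenient} if it has genus $0$, its poles have orders $-b_1,\dots,-b_p\le-2$, and it has a zero of order larger than $\sum b_i-p-1$.

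A \emph{plateau} is a component $W$ of the surface obtained by cutting $S\setminus Z$ along the vertical curves only. Its \emph{signature} is the list of the non-zero orders of its ends. The restriction of $\phi$ to $W$ has a rotation number if $W$ has genus one, and an Arf invariant if all the orders are even (see Section \ref{sec_framings}).

The poles of a vertex $v$ of level $j$ are the half-edges of $\Gamma_{\ge j}$ at $v$. Two of them are in the same \emph{class} if they form a loop, or if they lead to the same component of $\Gamma_{\ge j}\setminus\{v\}$. We say that $v$ is \emph{paired} if each class that contains a simple pole consists of exactly two simple poles.

\begin{Def}\label{def_rigid}
A plateau that contains a horizontal curve is rigid if each of its pieces is paired and has one of the following types (we list the non-zero orders):
\begin{enumerate}[label=$R_{\arabic*}$:,start=0]
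\item genus $0$ and orders $(-1,-1)$;
\item genus $1$ and orders $(2,-1,-1)$;
\item genus $0$ and orders $(2,-1,-1,-1,-1)$;
\item genus $0$ and orders $(2p,-2,\dots,-2,-1,-1)$, with $p\ge1$ double poles, each alone in its class.
\end{enumerate}
\end{Def}

\begin{thm}\label{thm_pinch}
A multi-curve is pinchable if and only if it has a level function with the two following properties.
\begin{enumerate}[label=(\arabic*)]
\item For every $j$, each horizontal edge and each inconvenient vertex of level $j$ lies on a cycle of $\Gamma_{\ge j}$.
\item No plateau is of one of the following kinds:
\begin{enumerate}[label=(\alph*)]
\item genus $1$, empty signature and non-zero rotation number;
\item genus $1$, signature $(d,-d)$ and rotation number $d$;
\item genus $2$, signature $(2)$ and Arf invariant $0$;
\item rigid, with $p\ge0$ double poles in total and Arf invariant $p \bmod 2$.
\end{enumerate}
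\end{enumerate}
\end{thm}

Condition (1) is the one of \cite{MUW}, and it only sees the dual graph and the orders. Condition (2) sees the marking, so it distinguishes multi-curves with the same topological type and the same winding numbers. This already happens for a single curve. Recall that a curve is \emph{admissible} if it is non-separating and has winding number zero.

\begin{cor}\label{cor_single}
If $g\ge3$, a non-separating curve is pinchable if and only if it is admissible. A separating curve is pinchable if and only if its winding number is non-zero and neither side is of kind (a), (b) or (c).
\end{cor}

\begin{rem}[The two hyperelliptic signatures]\label{rem_hyp}
Theorem \ref{thm_pinch} holds for all $g$ and $\mu$. When $\mu$ is $(2g-2)$ or $(g-1,g-1)$, the locus $\Hp$ may contain hyperelliptic components, and one can ask whether $\gamma$ is pinched in $\Hnh$ itself. The very short geodesics of a hyperelliptic surface are permuted by its involution. So the criterion applies to $\Hnh$ whenever $\gamma$ is not invariant under a hyperelliptic involution. It also applies to $\Hnh$ when all the curves are horizontal, by Theorem \ref{thm_cyl}. For the remaining multi-curves in these two signatures, we do not decide which components of $\Hp$ are reached.
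\end{rem}

\paragraph{Cylinders and Jenkins--Strebel differentials:}
The core curve of a flat cylinder is admissible. If the cylinders are horizontal and fill the surface, their cores are oriented by the horizontal direction. We then direct each edge of $\Gamma$ from the piece below the cylinder to the piece above it. The circumferences form a positive flow, so $\Gamma$ is strongly connected.

We say that $\gamma$ is an \emph{even cactus} if $\mu=(2,\dots,2)$, the Arf invariant of $\phi$ is $0$, each piece contains exactly one point of $Z$, and each edge of $\Gamma$ lies on exactly one cycle.

\begin{thm}\label{thm_cyl}
Let $g\ge5$, let $\mu$ be any signature, and let $\gamma$ be a multi-curve.
\begin{enumerate}
\item The curves of $\gamma$ are the cores of disjoint cylinders on some surface of $\Hnh$ if and only if they are all admissible and $\gamma$ is not an even cactus.
\item Assume that $\gamma$ is oriented. It is the family of all the cylinders of a horizontally periodic surface of $\Hnh$ if and only if, in addition, $\Gamma$ is strongly connected. In this case the heights can be prescribed arbitrarily, and the circumferences can be any positive flow outside a proper algebraic subset.
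\end{enumerate}
\end{thm}

For one curve, the first statement is due to Calderon and Salter \cite{CS}. Families of cylinders without a marking were studied in \cite{GT}. The obstruction cannot be detected on a bounded number of curves.

\begin{cor}\label{cor_flag}
Let $g\ge5$, $\mu=(2,\dots,2)$ and $\Arf(\phi)=0$. There is a multi-curve with $g-1$ curves that is not a family of cylinders in $\Hp$, although each of its proper subfamilies is.
\end{cor}

\paragraph{Change of coordinates:}
To pass from the moduli space to a marked stratum, we must recognize when two framings differ by a homeomorphism that preserves a multi-curve. As observed in \cite{CR}, this does not follow from the classification of framings on the pieces. The following statement is proved there for single admissible curves and for pairs.

\begin{thm}\label{thm_change}
Let $\gamma$ and $\gamma'$ be multi-curves whose curves all have winding number zero. If a mapping class that fixes each point of $Z$ sends $\gamma$ to $\gamma'$, then one that also preserves $\phi$ does.
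\end{thm}

Theorem \ref{thm_pinch} is proved one plateau at a time. Across a vertical curve, the framing can be corrected at will by a change of prong-matching. Inside a plateau, we show that the framing is determined by a single invariant in a cyclic group. We then vary the differential on one piece, with its residues fixed, in order to change this invariant.

Several ingredients have precedents. The parity of cyclic configurations was computed by Eskin, Masur and Zorich \cite{EMZ}, and a parity for fixed residues appears in \cite{CGPT}. Lee and Wong \cite{LW} classified the components of strata with residue conditions, using spin parity and an index. The paired cases of our Proposition \ref{prop_flexible} overlap with the existence part of their classification. We give direct constructions for these cases.

\paragraph{Plan of the paper:}
\begin{enumerate}
\item In Section \ref{sec_background}, we state the results we use on framings and meromorphic differentials, and we reduce Theorem \ref{thm_pinch} to a problem on a single plateau.
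\item In Section \ref{sec_change}, we define the index of a plateau and prove Theorem \ref{thm_change}.
\item In Section \ref{sec_pieces}, we compute the Arf invariant of rigid plateaux, and we list the pieces on which the index cannot be changed freely.
\item In Section \ref{sec_pinch}, we prove Theorem \ref{thm_pinch}.
\item In the last section, we study cylinders and prove Theorem \ref{thm_cyl}.
\end{enumerate}

\section{Topological background and notations:}\label{sec_background}

\subsection{Framings}\label{sec_framings}

\paragraph{Winding numbers:}
Let $Y$ be a connected surface of genus $h$ with a finite non-empty set of ends, and let $\overline Y$ be the closed surface obtained by filling them. Homeomorphisms preserve the orientation and fix each end. The orders of a framing have sum $2h-2$. Two framings with the same orders differ by a class in $H^1(\overline Y,\Z)\simeq H_1(\overline Y,\Z)$. We write $\psi+u$ for the framing given by $(\psi+u)(c)=\psi(c)+\langle c,u\rangle$.

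We use the two rules of Humphries and Johnson \cite{HJ}. If a simple curve $c$ bounds on its left a subsurface of genus $j$ that contains the set of ends $A$, then
\begin{equation}\label{eq_coherence}
\psi(c)=1-2j+\sum_{x\in A}\ord(x).
\end{equation}
The Dehn twist along a simple curve $c$ and its inverse change $\psi$ into
\begin{equation}\label{eq_twist}
\psi\pm\psi(c)[c].
\end{equation}

\paragraph{Invariants:}
Let $(a_i,b_i)$ be simple curves that form a geometric symplectic basis. If $h=1$, the \emph{rotation number} $\rot(\psi)\ge0$ is the greatest common divisor of $\psi(a_1)$, $\psi(b_1)$ and all the orders. If all the orders are even, then $q(c)=\psi(c)+1$ defines a quadratic form on $H_1(\overline Y,\Z/2)$ \cite{Joh,KZ}, and
\begin{equation*}
\Arf(\psi)=\sum_i q(a_i)q(b_i)\in\Z/2 .
\end{equation*}
We have $\Arf(\psi+u)=\Arf(\psi)+q(u)$. Hence, for disjoint simple curves $c_i$ with $\psi(c_i)=0$,
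\begin{equation}\label{eq_arf}
\Arf\Big(\psi+\sum n_i[c_i]\Big)=\Arf(\psi)+\sum n_i .
\end{equation}

\begin{thm}[Kawazumi \cite{Kaw}, see also {\cite[Section 2]{CR}}]\label{thm_kaw}
Two framings of $Y$ with the same orders differ by a homeomorphism, except in two cases: $h=1$ and their rotation numbers are different; or $h\ge2$, all the orders are even and their Arf invariants are different.
\end{thm}

In particular, if some end has order $-1$, any two framings with the same orders differ by a homeomorphism.

\subsection{Meromorphic differentials}

\paragraph{Residues:}
By the residue at a pole we mean the period of a small counterclockwise loop. An end of order $0$ corresponds to a marked regular point. Such points can be placed anywhere, so we omit them in constructions. In period coordinates the residues are linear functions whose only relation is that their sum is zero. Thus \emph{any small change of the residues with sum zero is realized by a small deformation of the differential.}

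\begin{thm}[Gendron--Tahar {\cite[Th\'eor\`emes 1.1 and 1.2]{GT}}]\label{thm_GT}
Consider a stratum of meromorphic differentials with at least one zero. Let $r$ be a vector indexed by the poles, with sum zero and non-zero at the simple poles. In positive genus, $r$ is a vector of residues in every connected component. In genus zero, $r$ is a vector of residues with the following exceptions only:
\begin{itemize}
\item if the orders are those of an inconvenient piece, the vector $0$, which does not occur;
\item if all the poles are simple, the vectors in finitely many lines spanned by integral vectors.
\end{itemize}
\end{thm}

We also use three facts from the classification of components. Holomorphic strata are non-empty, and $\Hc(2)$ has Arf invariant $1$ \cite{KZ}. A holomorphic differential on a torus has rotation number $0$. In a genus one stratum with poles, none of them simple, the rotation numbers that occur are the positive divisors of the greatest common divisor of the orders, except $d$ for the signature $(d,-d)$ \cite[Theorem 1.1]{Boi}.

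\paragraph{Pairs of simple poles:}
A \emph{pair} consists of two simple poles with opposite residues. Their half-infinite cylinders can be truncated and glued by a translation. An arc that joins the two poles, and is perpendicular to the closed geodesics near its extremities, then closes up. We call the winding number of the resulting curve the winding number of the arc. If the simple poles are grouped into pairs, the \emph{closure} of the differential is obtained by gluing all the pairs.

\paragraph{Three surgeries:}
The first two are those of Kontsevich and Zorich \cite[Section 4.2]{KZ}. The third is a version of the polar parts of \cite{GT}. None of them changes the existing residues.

\begin{itemize}
\item \emph{Breaking a zero.} By a modification in a small disc, a zero of order $m$ is replaced by two points of orders $m',m''\ge0$ with $m'+m''=m$. They are joined by a saddle connection with any prescribed small holonomy. Curves outside the disc keep their winding numbers. Repeating this, we obtain any partition of $m$.

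\item \emph{Adding a pair.} Let $m\ge1$ and $s\in\{1,2\}$. Break a zero of order $m$ into points of orders $s-1$ and $m+1-s$, slit the saddle connection, and attach a half-infinite cylinder to each bank. The two points merge into a zero of order $m+2$, and the genus is unchanged. At this zero the cylinders occupy two sectors of angle $\pi$, separated by sectors of angles $2\pi s$ and $2\pi(m+2-s)$. The arc that joins the new poles by turning around the first point has winding number $\pm s$. So the new handle contributes $s+1$ to the Arf invariant of the closure.

\item \emph{Inserting a pole.} Let $1\le c\le b-1$. The differential $x^{c-1}(1-x)^{b-c-1}dx$ on the sphere has a pole of order $b$ with zero residue, and $[0,1]$ is a saddle connection. Let $\sigma$ be a saddle connection, possibly closed, on another surface. Rescale so that the two holonomies agree, slit both, and glue them crosswise. The genus is unchanged, and the orders at the beginning and at the end of $\sigma$ increase by $c$ and $b-c$. An arc that crossed $\sigma$ is rerouted around $x=0$. Its winding number changes by $\pm c$, with a sign that depends only on the direction of the crossing. The operation can be repeated along either copy of $\sigma$.
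\end{itemize}

\begin{lem}\label{lem_handles}
Let $h\ge0$ and $k\ge1$ with $h+k\ge2$. Let $b_1,\dots,b_p\ge2$, with $p\ge0$, and assume that $M=2(h+k)-2+\sum b_i\ge4$. There are two differentials $\eta_1,\eta_2$ of genus $h$ with the same residues, each with a single zero of order $M$, with $k$ pairs, and with poles of orders $b_i$ and residue zero. The last pair of $\eta_s$ is added with parameter $s$. If the $b_i$ are even, the closures have different Arf invariants.
\end{lem}

\begin{proof}
It suffices to find a differential of genus $h$ with a zero of order $M-2\ge2$, with $k-1$ pairs, and with residue zero at the poles of orders $b_i$. We then add a pair with $s=1$ and with $s=2$. If $h\ge1$, such a differential exists by Theorem \ref{thm_GT}, or because holomorphic strata are non-empty. If $h=0$, it must have a simple pole, and Theorem \ref{thm_GT} has exceptions only when $p=0$. In that case $k-1\ge2$, and we choose residues that are not all real multiples of one another.
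\end{proof}

\subsection{Twisted differentials and reduction to a plateau}

\paragraph{Flows and models:}
A \emph{flow} on a graph is a complex function on the half-edges, with opposite values on the two halves of each edge and with sum zero at each vertex. Fix a level function. If $v$ has level $j$, the flows on $\Gamma_{\ge j}$ restrict at $v$ onto the space
\begin{equation*}
E_v=\{\text{vectors indexed by the poles of $v$, with sum zero on each class}\}.
\end{equation*}
Indeed, no flow leaves a class, and two poles of the same class lie on a common cycle.

A \emph{marked differential} on a piece $Y_v$ is a meromorphic differential $\eta_v$ on a compact Riemann surface $X_v$, together with a homeomorphism from $Y_v$ to the complement of a finite set. This set contains all the zeros and poles, and the orders of $\eta_v$ are those of the corresponding ends.

\begin{Def}
Let $W$ be a plateau of level $j$. A model of $W$ is a family of marked differentials on its pieces, whose residues are the restriction of a flow on $\Gamma_{\ge j}$. Gluing the two simple poles of each horizontal curve gives a differential on $\overline W$, hence a framing $\psi$ of $W$. The model is a realization if $\psi=\phi|_W$.
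\end{Def}

The gluing is defined up to twists along horizontal curves, and by \eqref{eq_twist} they do not affect $\psi$.

\begin{lem}\label{lem_generic}
The set of flows over which $W$ has a realization is either empty or contains a non-empty Zariski open set. The same holds for realizations with an additional property that is invariant under deformation.
\end{lem}

\begin{proof}
Without their markings, the models form an algebraic family. Markings can be transported along a path, and the framing does not change. So the models that admit a marking making them a realization form a union of connected components. The corresponding set of flows is therefore constructible. It is also open, because small changes of residues can be realized. A non-empty open constructible subset of a complex vector space contains a non-empty Zariski open set.
\end{proof}

\paragraph{Smoothing:}
A \emph{twisted differential} compatible with $\ell$ is a family of marked differentials on all the pieces such that, for each $j$, the residues at level $j$ extend to a flow on $\Gamma_{\ge j}$. This is a reformulation of the residue conditions of \cite{BCGGM1}. The extension exists exactly when the residues match at the horizontal nodes and have sum zero over the edges that join level $j$ to each component of $\Gamma_{\ge j+1}$.

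At a vertical node with orders $\kappa-1$ and $-\kappa-1$, a \emph{prong-matching} is an orientation-reversing isometry between the two circles of tangent directions that matches the horizontal vector fields. There are $\kappa$ choices. We blow up the vertical nodes and weld the circles along such isometries. The result is a surface on which the horizontal fields fit together.

\begin{thm}[{\cite[Theorem 1.3]{BCGGM1}, \cite[Sections 7 and 10]{BCGGM2}}]\label{thm_smoothing}
Let $(X_k,\omega_k)$ be marked differentials of signature $\mu$ whose pointed curves converge, in the augmented Teichm\"uller space, to a point where $\gamma$ is pinched. Along a subsequence, after a rescaling that depends only on the level, $\omega_k$ converges on compact subsets of the pieces to a twisted differential compatible with a level function. Conversely, every such twisted differential, with any choice of prong-matchings, is the limit of a sequence of this kind whose winding numbers across the vertical necks are those of the welded field.
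\end{thm}

Here the orders of the limit at the nodes are given by the winding numbers of $\omega_k$ for large $k$.

\begin{prop}\label{prop_reduction}
A multi-curve is pinchable if and only if it has a level function for which every plateau has a realization.
\end{prop}

\begin{proof}
Consider a convergent sequence as in Theorem \ref{thm_smoothing}. For large $k$, both ends of a horizontal neck contain a closed regular geodesic. These geodesics bound an annulus without zeros, which is a flat cylinder. Hence the framing of $\omega_k$ on each plateau is the framing of the limit model. This proves that the condition is necessary.

Conversely, assume that each plateau has a realization. By Lemma \ref{lem_generic}, the plateaux of a given level have realizations over a common flow. We thus obtain a twisted differential. Choose prong-matchings and extend the markings to the welded surface. Its framing $\psi$ agrees with $\phi$ on each plateau, so
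\begin{equation*}
\phi=\psi+\sum_{e\text{ vertical}}n_e[\gamma_e],\qquad n_e\in\Z .
\end{equation*}
Turn the welding at $e$ continuously to the next prong-matching, and let the marking follow. This is a twist by $1/\kappa$ of a turn. It adds $\pm1$ to the winding number of an arc that crosses $\gamma_e$, so it adds $\pm[\gamma_e]$ to $\psi$. After finitely many such moves we have $\psi=\phi$. Theorem \ref{thm_smoothing} then gives a sequence in $\Hp$ that pinches $\gamma$.
\end{proof}

\begin{lem}\label{lem_existence}
If every plateau has a model, then condition (1) of Theorem \ref{thm_pinch} holds. Conversely, if (1) holds, then for each $v$ every vector in a non-empty Zariski open subset of $E_v$ is the vector of residues of a marked differential on $Y_v$. In particular every plateau has a model.
\end{lem}

\begin{proof}
This is the argument of \cite{MUW}. The flow of a model is non-zero on each horizontal edge. By Theorem \ref{thm_GT}, it is also non-zero on some edge at each inconvenient vertex. An edge with non-zero flow lies on a cycle, which gives (1).

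Assume (1). A generic vector of $E_v$ is non-zero at each simple pole, and it is non-zero if $v$ is inconvenient. If $v$ has no pole, we use a holomorphic differential. If it has poles but no zero, we use a multiple of $dx$ or of $dx/x$. Otherwise Theorem \ref{thm_GT} applies. In its last exceptional case there are at least three poles and each class has at least two elements. Then $\dim E_v\ge2$, so a generic vector avoids the exceptional lines.
\end{proof}

\section{Change of coordinates on a plateau:}\label{sec_change}

In this section $W$ is a plateau that contains at least one horizontal curve. We consider the framings $\psi$ of $W$ that have the same orders as $\phi$ and vanish on the horizontal curves. The framing of a model is of this form.

\paragraph{The index:}
We call $W$ a \emph{necklace} if each of its pieces has genus $0$ and exactly two simple poles. Then $W$ has genus one, and we fix an oriented simple curve $\beta$ that crosses each horizontal curve once. We define an integer $D\ge0$ and an \emph{index} $I(\psi)\in\Z/D$ as follows.
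\begin{itemize}
\item For a necklace, $D$ is the greatest common divisor of the orders of the ends of $W$, and $I(\psi)=\psi(\beta)$. We have $\rot(\psi)=\gcd(\psi(\beta),D)$.
\item If $W$ is not a necklace and all its orders are even, then $D=2$ and $I(\psi)=\Arf(\psi)$.
\item In the other cases $D=1$ and $I(\psi)=0$.
\end{itemize}
For a necklace with $D=2$ we have $\Arf(\psi)=I(\psi)+1$. So whenever $D=2$, the index and the Arf invariant determine each other.

\begin{prop}\label{prop_change}
Two framings with the same index differ by a homeomorphism supported in the pieces. In particular, a model with $I(\psi)=I(\phi|_W)$ becomes a realization after a change of markings.
\end{prop}

\begin{proof}
Let $\psi,\psi'$ be the two framings. Each piece has an end of order $-1$. By Theorem \ref{thm_kaw}, after a homeomorphism supported in the pieces, we may assume that they agree on each piece. This does not change the Arf invariant. For a necklace the pieces have genus zero, and no homeomorphism is needed. So the indices are still equal. Now $\psi'-\psi$ lies in the subgroup $L\subset H_1(\overline W,\Z)$ spanned by the horizontal curves.

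Let $c$ be a simple curve that separates a piece. Then $[c]\in L$, so the twist along $c$ adds $\pm\psi(c)[c]$ to $\psi$ and does not change the framing of any piece. The effects of such twists therefore add up. Let $\Lambda\subset L$ be the subgroup generated by the classes $\psi(c)[c]$. We must show that $\psi'-\psi\in\Lambda$.

For a simple pole $a$ of a piece $Y$, let $[a]\in L$ be the class of a loop around it. Formula \eqref{eq_coherence} gives three families of elements of $\Lambda$:
\begin{itemize}
\item $[a]+[a']$ for two distinct simple poles of $Y$, from a curve around $a$ and $a'$;
\item $\ord(x)[a]$ for an end $x$ of $Y$ that is an end of $W$, from a curve around $a$ and $x$;
\item $2[a]$ if $Y$ has positive genus, from a curve around $a$ and a handle.
\end{itemize}
Since $W$ is connected, the first family shows that all the horizontal curves have the same class $t$ in $L/\Lambda$, up to sign. By the second family, $t$ is killed by the order of each end of $W$. If a piece has only one simple pole, then $t=0$. If a piece has at least three, the first family gives $2t=0$. If a piece has positive genus, the third family gives $2t=0$. So $2t=0$ unless $W$ is a necklace, and in all cases $Dt=0$.

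If $D=1$ we are done. For a necklace, $L$ is generated by one horizontal curve $\gamma_e$. Then $\psi'-\psi=n[\gamma_e]$ with $n=\pm(\psi'(\beta)-\psi(\beta))$, which is a multiple of $D$. In the remaining case, write $\psi'-\psi=\sum n_e[\gamma_e]$. By \eqref{eq_arf} the sum $\sum n_e$ is even, so this element vanishes in $L/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_change}]
Let $f$ send $\gamma$ to $\gamma'$. The only plateau of $\gamma$ is $S\setminus Z$, and it is not a necklace because $g\ge2$. The framings $\phi$ and $f^*\phi$ vanish on $\gamma$ and have the same index. By Proposition \ref{prop_change}, there is $f'$ supported in the pieces such that $ff'$ preserves $\phi$. This mapping class sends $\gamma$ to $\gamma'$.
\end{proof}

\paragraph{Changing the differential on one piece:}
Let $\eta,\eta'$ be marked differentials on a piece $Y$ of $W$, with the same residues and the same framing on $Y$. Truncate the cylinders of the simple poles along closed geodesics. As the residues are equal, we may assume that the two horizontal fields agree on the boundary circles. As the framings are equal, the angle between the two fields lifts to a real function on $Y$. On the circle at the pole $a$, this function is a constant $2\pi n_a$ with $n_a\in\Z$.

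If we replace $\eta$ by $\eta'$ in any model, the framing of $W$ changes by $\pm\sum n_a[a]$. Hence the index changes by an element $\delta(\eta,\eta')\in\Z/D$ that does not depend on the rest of the model:
\begin{equation*}
\delta(\eta,\eta')=\pm(n_a-n_{a'})\ \text{ for a necklace},\qquad \delta(\eta,\eta')=\sum_a n_a\ \text{ otherwise}.
\end{equation*}
Here $a,a'$ are the two simple poles of $Y$ in the first case. We compute $\delta$ in three situations.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $\eta'$ is obtained from $\eta$ along a path, with the marking transported. Then, up to a global sign, we can take for $n_a$ the number of turns of the residue at $a$ around $0$.
\item Suppose that $D=2$ and that the simple poles are grouped into pairs. By \eqref{eq_arf}, applied to the closure, $\delta$ is the difference of the Arf invariants of the two closures.
\item Suppose that $Y$ has genus $0$ and that its simple poles form one pair. Then $\delta$ is, up to a fixed sign, the difference of the two winding numbers of an arc of $Y$ that joins them. We can choose each marking so as to send this arc to any given simple arc between the two poles.
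\end{enumerate}

\section{Rigid plateaux and flexible pieces:}\label{sec_pieces}

From now on we fix a level function that satisfies condition (1).

\subsection{Rigid plateaux}

\begin{lem}\label{lem_R3}
A differential on a paired piece of type $R_3$, with residues in $E_v$, has a closure with Arf invariant $p+1$.
\end{lem}

\begin{proof}
Start from the cylinder $\C/\Z$ with one marked point, and insert $p$ double poles along the closed horizontal saddle connection. We obtain a differential of the required type, with an arc of winding number $\pm p$ between the simple poles. Its closure has Arf invariant $p+1$. It remains to see that there is no other such differential, up to a scalar and the labels of the poles. This is a case of the description by chains in \cite{CC,LW}; here is a short proof by Stieltjes' method.

Put the simple poles at $0$ and $\infty$ and the zero at $1$. The differential is $\chi^{-2}dx/x$ with $\chi=P(x)/(x-1)^p$, where $P$ has degree $p$ and simple roots different from $0$ and $1$. Let a prime denote $x\,d/dx$. The residue at a root of $P$ is a non-zero multiple of $\chi''$ at that root, and it vanishes. So the rational function $U=\chi''/\chi$ is regular there. Moreover, $U$ vanishes at $0$ and $\infty$ and has a double pole at $1$. Comparing the leading terms at $1$ gives
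\begin{equation*}
U=p(p+1)\frac{x}{(x-1)^2}.
\end{equation*}
Write $\chi=\sum\chi_kx^k$ near $0$. The equation $\chi''=U\chi$ expresses $k^2\chi_k$ in terms of the previous coefficients. So $\chi$ is determined by $\chi_0$.
\end{proof}

\begin{prop}\label{prop_rigid}
Every model of a rigid plateau with $p$ double poles has Arf invariant $p+1$.
\end{prop}

\begin{proof}
In each piece the simple poles are grouped by their classes into $k_v$ pairs. Let $A_v$ be the Arf invariant of the closure of $\eta_v$. This closure is a flat torus for the type $R_0$, and it lies in $\Hc(2)$ for the types $R_1$ and $R_2$. Together with Lemma \ref{lem_R3}, this gives
\begin{equation*}
A_v-k_v=0,\ 0,\ 1,\ p_v \pmod 2\qquad\text{for the types }R_0,\ R_1,\ R_2,\ R_3,
\end{equation*}
where $p_v$ is the number of double poles of $v$.

In each piece, join the poles of each pair by disjoint arcs. In a piece of type $R_1$, choose also two curves that meet once and are disjoint from the arc. The arcs concatenate into disjoint simple closed curves $\beta_1,\dots,\beta_N$ of $W$. Let $N_2$ be the number of pieces of type $R_2$. The two pairs of such a piece are different classes, so the corresponding vertex separates them in the dual graph of $W$. Consider the graph with one vertex for each $\beta_i$ and one edge for each piece of type $R_2$. It is connected and all its edges are bridges, so $N=N_2+1$. This is also the first Betti number of the dual graph of $W$.

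For each $i$ choose a horizontal curve $\alpha_i$ crossed by $\beta_i$. The couples $(\alpha_i,\beta_i)$ and the curves chosen in the pieces of type $R_1$ form a geometric symplectic basis. The couple $(\alpha_i,\beta_i)$ contributes $1$ plus the sum of the winding numbers of the arcs of $\beta_i$. In $A_v$, each arc contributes $1$ plus its winding number, and the curves chosen in $Y_v$ contribute the same amount as in $W$. Therefore
\begin{equation*}
\Arf(\psi)=N+\sum_v(A_v-k_v)=(N_2+1)+N_2+p=p+1\pmod 2.\qedhere
\end{equation*}
\end{proof}

\subsection{Flexible pieces}

Let $W$ be a plateau with a horizontal curve and with $D\ge2$. In each of its pieces, all the orders other than $-1$ are multiples of $D$.

\begin{Def}
A piece $Y_v$ is flexible if it carries marked differentials $\eta_0,\dots,\eta_{D-1}$, with the same framing and the same residues in $E_v$, such that $\delta(\eta_0,\eta_i)$ takes every value in $\Z/D$.
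\end{Def}

\begin{lem}\label{lem_flexible}
A plateau with a flexible piece has a realization.
\end{lem}

\begin{proof}
Choose a generic flow whose restriction to $v$ is close to the common residues of the $\eta_i$. Deform the $\eta_i$ slightly so that they have these residues; the integers $n_a$ do not change. By Lemma \ref{lem_existence}, the other pieces carry differentials over the same flow. We obtain $D$ models with all possible indices, and we apply Proposition \ref{prop_change} to the one with the index of $\phi$.
\end{proof}

\begin{prop}\label{prop_flexible}
A piece that is not flexible is paired. If $D=2$, it has one of the types $R_0,\dots,R_3$. If $D\ge3$, it has type $R_0$, or it has genus $0$ and orders $(D,-D,-1,-1)$.
\end{prop}

\begin{proof}
\emph{Pieces that are not paired.} Let $a$ be a simple pole whose class $K$ does not consist of two simple poles. By condition (1), $K$ contains another pole $b$. Either $b$ is not simple or $|K|\ge3$. Take a generic $r\in E_v$, and consider the line obtained by adding $\tau$ to $r_a$ and subtracting $\tau$ from $r_b$. At $\tau_0=-r_a$ the residue at $a$ vanishes. No other simple pole has zero residue there, because $r_a+r_b\ne0$ when $|K|\ge3$.

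By Lemma \ref{lem_existence}, all but finitely many points of this line are vectors of residues. So the stratum, with a level structure if necessary, contains an algebraic curve that dominates the line. Over a small punctured disc around $\tau_0$, this curve is a finite covering. Lift the path that turns $i$ times around $\tau_0$. Its extremities have the same residues. By (i), we have $n_a=\pm i$ and the other integers vanish. Taking $i=0,\dots,D-1$ shows that the piece is flexible.

\medskip
We now assume that the piece is paired, with genus $h$ and $k\ge1$ pairs. Let $b_1,\dots,b_p$ be the orders of its other poles. The sum of the orders of its zeros is $M=2(h+k)-2+\sum b_i$. In the constructions below we break the zeros, at the end, into the prescribed ones. This does not change the winding numbers of the arcs, nor the Arf invariant of the closure.

\medskip
\emph{The case $h+k\ge2$.} Here $W$ is not a necklace, so $D=2$. If $M=2$, the piece has type $R_1$ or $R_2$. If $M\ge4$, take the two differentials of Lemma \ref{lem_handles}. Their residues lie in $E_v$, and by Theorem \ref{thm_kaw} we can mark them so that their framings agree. The piece is flexible by (ii).

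\medskip
\emph{The case $h=0$, $k=1$.} If $p=0$, the piece has type $R_0$. Otherwise, start from $\C/\Z$ with one marked point. Along the closed horizontal saddle connection, insert poles of orders $b_i$ with parameters $1\le c_i\le b_i-1$. We obtain arcs with winding numbers $\sum c_i$, up to a fixed sign. These sums fill an interval of
\begin{equation*}
1+\sum_i(b_i-2)
\end{equation*}
consecutive integers. By (iii), the piece is flexible if this number is at least $D$. Since $D$ divides each $b_i$, this fails in two cases only. The first is $p=1$ and $b_1=D$. Then there is a single zero, of order $D$, and the piece is in our list. The second is $D=2$, $p\ge2$ and all $b_i=2$. We treat it by two further constructions.

Suppose that two double poles are in the same class. By Theorem \ref{thm_GT}, there is a differential of genus $0$ with a zero of order $2p-2$ and $p$ double poles, with residues $1$ and $-1$ at these two poles and $0$ at the others. Adding a pair with $s=1$ and with $s=2$ gives arcs of both parities. So the piece is flexible.

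Suppose that there are at least two zeros. Divide them into two non-empty groups, with total orders $M_1\ge M_2\ge2$. On $\C/\Z$ mark the points $y_1=0$ and $y_2=(1-\sqrt{-1})/2$. Let $\sigma_0$, $\sigma_1$ and $\sigma_2$ be the segments $[0,1]$, $[0,y_2]$ and $[y_2,1]$. Insert $(M_1-M_2)/2$ double poles along $\sigma_0$, then $\epsilon$ along $\sigma_1$ and $M_2-\epsilon$ along $\sigma_2$, where $\epsilon\in\{0,1\}$. We obtain zeros of orders $M_1$ and $M_2$, and $p$ double poles with zero residue. The vertical line through the middle of $\sigma_1$ crosses $\sigma_0$ and $\sigma_1$ only. It becomes an arc with winding number $(M_1-M_2)/2+\epsilon$ modulo $2$. So the piece is flexible.

If neither construction applies, the piece has type $R_3$.
\end{proof}

\section{The pinching theorem:}\label{sec_pinch}

\begin{prop}\label{prop_plateau}
Assume condition (1). A plateau $W$ has a realization if and only if it is not of kind (a), (b), (c) or (d).
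\end{prop}

\begin{proof}
A realization gives a differential on $\overline W$ with framing $\phi|_W$. The facts recalled after Theorem \ref{thm_GT} exclude the kinds (a), (b) and (c), and Proposition \ref{prop_rigid} excludes (d). Assume now that $W$ is of none of these kinds.

\medskip
\emph{Plateaux without a horizontal curve.} Then $W$ is a single piece, of genus $h$, without simple poles. By Theorem \ref{thm_kaw}, we only need a differential with residues in $E_v$ and the same invariant as $\phi|_W$. If $h=0$, or if $h\ge2$ and some order is odd, there is no invariant and we use Lemma \ref{lem_existence}.

Let $h=1$. Without poles, the signature is empty and $\rot(\phi|_W)=0$, so a flat torus works. With poles, the rotation number of $\phi|_W$ occurs in some component of the stratum, since $W$ is not of kind (b). By Theorem \ref{thm_GT}, it occurs with all the residues equal to zero.

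Let $h\ge2$ and let all the orders be even. If the zeros have total order $2$, then $W$ has genus $2$ and signature $(2)$. Its Arf invariant is $1$, so any surface of $\Hc(2)$ works. Otherwise we apply Lemma \ref{lem_handles} in genus $h-1$ with one pair, glue this pair and break the zero. This gives both Arf invariants, with all the residues equal to zero.

\medskip
\emph{Plateaux with a horizontal curve.} By Proposition \ref{prop_change}, we only need a model with the index of $\phi|_W$. If $D=1$, any model works. If $D=0$, then $W$ is a necklace with empty signature. Its rotation number is zero, so $\phi(\beta)=0$. We take a flat cylinder on each piece, marked so that $\beta$ crosses it in a straight line.

Let $D\ge2$. By Lemma \ref{lem_flexible}, we may assume that no piece is flexible, and we apply Proposition \ref{prop_flexible}. If $D=2$, the plateau is rigid. Any model has Arf invariant $p+1$ by Proposition \ref{prop_rigid}. So does $\phi|_W$, because $W$ is not of kind (d).

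If $D\ge3$, then $W$ is a necklace. Its pieces have type $R_0$ or orders $(D,-D,-1,-1)$, and at least one is of the second sort. We use the flow equal to $1$ along the cycle of the necklace and to $0$ elsewhere. On a piece of type $R_0$ we take an arc of winding number $0$. On each of the others, the insertion of a pole of order $D$ gives an arc with any non-zero winding number modulo $D$. The index of the model is the sum of these winding numbers.

If there are at least two pieces of the second sort, we obtain every index, because $D\ge3$. If there is only one, we obtain every non-zero index. In that case $W$ has signature $(D,-D)$ and is not of kind (b), so the index of $\phi|_W$ is not zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pinch}]
By Proposition \ref{prop_reduction}, $\gamma$ is pinchable if and only if every plateau has a realization for some level function. Such a level function satisfies (1) by Lemma \ref{lem_existence}. Under (1), the existence of realizations is equivalent to (2) by Proposition \ref{prop_plateau}.
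\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_single}]
A vertical loop admits no level function, and a horizontal bridge violates (1). For a horizontal loop, the only plateau has genus $g\ge3$ and one piece, so it is of none of the four kinds. For a vertical bridge, the lower piece has a single pole, of some order $b$. If this piece has genus $0$, its zeros have total order $b-2$, so it is not inconvenient. Thus (1) holds, and the two plateaux are the two sides of the curve.
\end{proof}

\section{Cylinders and Jenkins--Strebel differentials:}

In this section $g\ge5$ and all the curves of $\gamma$ are admissible. There is a single plateau $S\setminus Z$, and condition (1) holds because $\Gamma$ has no bridge and each piece has a simple pole. A realization gives, after gluing, a surface of $\Hp$ on which the curves of $\gamma$ are the cores of disjoint cylinders. Conversely, we obtain a realization from such a surface by cutting the cylinders and extending them to infinity.

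The plateau is not of kind (a), (b) or (c). Its ends have positive orders, so the types $R_0$ and $R_3$ do not occur. A piece with a single zero, of order $2$, has type $R_1$ or $R_2$. All the vertices are paired exactly when each edge lies on a single cycle. Thus the plateau is of kind (d) exactly when $\gamma$ is an even cactus.

\subsection{Avoiding the hyperelliptic components}

\begin{lem}\label{lem_nonhyp}
If $\gamma$ is not an even cactus, there is a realization whose glued surface lies in $\Hnh$.
\end{lem}

\begin{proof}
By Proposition \ref{prop_plateau} there is a realization, so we may assume that $\mu$ is $(2g-2)$ or $(g-1,g-1)$. By Proposition \ref{prop_change}, it suffices to find a model outside the hyperelliptic component with the same Arf invariant as $\phi$, when this invariant is defined. On a surface of the hyperelliptic component, the involution fixes the zero or exchanges the two zeros. It maps each maximal cylinder to itself and exchanges its two boundaries (see \cite{Lin}).

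\medskip
\emph{One piece.} Apply Lemma \ref{lem_handles} with one pair for each curve of $\gamma$, so that $M=2g-2$. In the closure of $\eta_s$, the last cylinder occupies two sectors at the zero. They are separated by sectors of angles $2\pi s$ and $2\pi(M-s)$. The involution would exchange these, which is impossible because $s\le2<g-1$. So neither closure is hyperelliptic, and they have both Arf invariants. For $\mu=(g-1,g-1)$ we break the zero by a small amount. The curve remains non-hyperelliptic, since the hyperelliptic locus is closed.

\medskip
\emph{Two pieces.} Then $\mu=(g-1,g-1)$. Suppose that some realization $(\eta_v,\eta_w)$ is in the hyperelliptic component; otherwise there is nothing to prove. The involution exchanges the two pieces and the two sides of each curve. So $\Gamma$ has no loop, and $\eta_w$ is isomorphic to $-\eta_v$ by a map that respects the edges. If the pieces have positive genus, we deform $\eta_v$ with its residues fixed, by changing the period of a handle. This destroys the isomorphism.

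If the pieces have genus zero, there are $g+1$ edges. Take a half-infinite cylinder of circumference $g$, divide its boundary into $g$ unit intervals, and attach a half-infinite cylinder of circumference $1$ to each of them. This is a differential of genus $0$ with a single zero of order $g-1$. The cyclic orders of the labels on the intervals give $(g-1)!\ge3$ differentials with the same residues, pairwise non-isomorphic as differentials with labelled poles. Since $D\le2$, two of them, say $\eta$ and $\eta'$, satisfy $\delta(\eta,\eta')=0$.

The model $(\eta,-\eta)$ is in the hyperelliptic component: the exchange of the two halves has two fixed points in each of the $g+1$ cylinders. That component is connected \cite{KZ}, so this model has the same index as $\phi$. The model $(\eta',-\eta)$ has the same index and is not in the hyperelliptic component.
\end{proof}

\subsection{From real residues to directed ribbon graphs}

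A \emph{directed metric ribbon graph} is a metric ribbon graph whose edges are oriented so that each boundary component is a directed cycle. Attaching a half-infinite cylinder to each boundary gives a differential with simple poles and real periods. The next lemma uses the decomposition into infinite strips of \cite{Boi}. We use it in the form given by Barazer \cite{Bar}, where the differential is encoded by a directed metric ribbon graph and one shear for each edge.

\begin{lem}\label{lem_flatten}
Let $\eta$ be a differential with at least one zero and one pole, whose poles are all simple with real residues. It can be deformed in its stratum, with constant residues, to the differential of a directed metric ribbon graph whose vertices are the zeros.
\end{lem}

\begin{proof}
Choose a non-horizontal direction without saddle connections. We make it vertical by a continuous shear that fixes the horizontal vectors, and hence the residues. Periodic and minimal domains of the vertical flow are bounded by saddle connections \cite{Str}, so there are none. There is no half-plane either, because the poles are simple. The vertical separatrices therefore cut the surface into finitely many infinite strips, each with exactly one zero on each of its two sides.

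The strip $e$ is crossed by a saddle connection with holonomy $w_e+\sqrt{-1}\,x_e$, where $w_e>0$. The same gluing pattern defines a surface of the stratum for any real values of the $x_e$. The residue at a pole is, up to sign, the sum of the holonomies of the strips that end there. These sums are real, so they do not change when we replace each $x_e$ by $tx_e$ with $0\le t\le1$. At $t=0$ the saddle connections are horizontal, and the half-strips on their two sides assemble into the half-infinite cylinders of the poles. The saddle connections form the required ribbon graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cyl}]
The first statement follows from the beginning of this section, Proposition \ref{prop_plateau} and Lemma \ref{lem_nonhyp}. For the second, we have seen in the introduction that strong connectivity is necessary.

Assume that $\Gamma$ is strongly connected and that $\gamma$ is not an even cactus. By Lemmas \ref{lem_generic} and \ref{lem_nonhyp}, every flow outside a proper algebraic subset carries a realization whose glued surface is in $\Hnh$. Each edge lies on a directed cycle, so the positive flows form a non-empty open cone in the space of real flows. This cone is Zariski dense in the space of complex flows. Choose a positive flow outside the exceptional subset, and a realization in which it gives the periods of the oriented curves of $\gamma$.

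Apply Lemma \ref{lem_flatten} to each piece, transporting the markings. The residues are constant along the deformation, so the glued surface moves continuously and stays in $\Hnh$. At the end, each piece is a ribbon graph of horizontal saddle connections with horizontal half-infinite cylinders attached. We truncate these cylinders and glue them with the prescribed heights. The resulting surface is horizontally periodic, and its maximal cylinders are exactly those of $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_flag}]
Glue cyclically $g-1$ differentials of genus one with orders $(2,-1,-1)$ and residues $\pm1$. The $g-1$ core curves have winding number zero, and the framing has Arf invariant $1$ by Proposition \ref{prop_rigid}. Add to this framing the class of one core curve. The winding numbers of the cores do not change, and the Arf invariant becomes $0$ by \eqref{eq_arf}. By Theorem \ref{thm_kaw}, the new framing is the image of $\phi$ by a homeomorphism. We thus obtain an even cactus for $\phi$ with $g-1$ curves. Each proper subfamily has a piece that contains at least two points of $Z$, so it is not an even cactus. We conclude by Theorem \ref{thm_cyl}.
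\end{proof}

\end{document}
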